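\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\oq}{\overline{q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{\textbf{Minimal presentations of Kauffman bracket skein algebras of all surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give generators and relations, in closed form, for the Kauffman bracket skein algebra of every compact connected oriented surface, over every commutative ring with a chosen unit $q^{\frac12}$. For a surface with boundary and first Betti number $n$ there are $2^n-1$ generators and $(2^n-1)^2-2^n\binom n2-n$ relations, and we also obtain a monomial basis. A closed surface of genus at least $2$ takes $2^n$ further relations. Over $\mathbb{Z}[q^{\pm\frac12}]$, no presentation has fewer generators, and none has fewer relations.
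\end{abstract}

\section{Introduction}

Fix a nonzero commutative ring $R$ and a unit $q^{\frac12}\in R$. The {\it Kauffman bracket skein algebra} $\cS(\Sigma;R)$ of an oriented surface $\Sigma$ is spanned by the isotopy classes of framed links in $\Sigma\times[0,1]$, subject to
$$L_\times=q^{\frac12}L_\infty+q^{-\frac12}L_0,\qquad L\sqcup\bigcirc=-(q+q^{-1})L.$$
Here $L_\infty,L_0$ are the two smoothings of a crossing of $L_\times$. Links are multiplied by stacking. The {\it multi-curves}, that is, the disjoint unions of non-contractible simple closed curves in $\Sigma$, form a basis \cite{SW07}. For $R=\mathbb{C}$ and $q^{\frac12}=-1$ one gets the ring of ${\rm SL}(2,\mathbb{C})$-characters of $\pi_1(\Sigma)$ \cite{Bu97,PS00}.

Let $\Sigma_{g,h}$ have genus $g$ and $h$ boundary circles, and let $n$ be its first Betti number. Problem 1.92 (J) of \cite{Ki97} asks for the structure of $\cS(\Sigma_{g,h};\mathbb{Z}[q^{\pm\frac12}])$. Bullock \cite{Bu99} found $2^n-1$ generators, and Przytycki and Sikora \cite{PS00} showed that this number cannot be lowered. Relations were found by Bullock and Przytycki \cite{BP00} for $n\le3$, and for $\Sigma_{0,5}$ by Cooke and Lacabanne \cite{CL22} (over a field) and by Chen \cite{Ch24c}. Chen also bounded the degrees of defining relations \cite{Ch22,Ch24b}, and in \cite{Ch24a} wrote down a presentation under two hypotheses: $g=0$, and $q+q^{-1}$ is invertible in $R$. Very recently Kim, L\^e and Yu \cite{KLY} gave an algorithm which computes a finite presentation for any given surface. It obtains the generators from a Hilbert basis and the relations from a Markov basis, surface by surface.

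In this paper we remove both hypotheses of \cite{Ch24a}. We give one list of formulas that presents $\cS(\Sigma_{g,h};R)$ for all $g$, $h$ and $R$ (Theorem \ref{thm:main}). For $h\ge1$ it has $2^n-1$ generators and
$$\rho_n=(2^n-1)^2-2^n\binom n2-n$$
relations; for $h=0$, $g\ge2$ it has $\rho_n+2^n$ relations. We then prove that over $\mathbb{Z}[q^{\pm\frac12}]$ these numbers of relations are the least possible, whatever generators are used (Theorem \ref{thm:min}). The following table compares the numbers of generators and relations with those reported in \cite{KLY}.
\begin{center}
\begin{tabular}{l|ccc}
 & $\Sigma_{2,1}$ & $\Sigma_{2,0}$ & $\Sigma_{3,1}$\\ \hline
\cite{KLY} & $15,\ 129$ & $15,\ 145$ & $87,\ 6205$\\
Theorem \ref{thm:main} & $15,\ 125$ & $15,\ 141$ & $63,\ 3003$
\end{tabular}
\end{center}

Several of our tools are borrowed. The calculus with two strands is a skein form of the reflection equation formalism \cite{AGS95,Ko23}, and rests on well-known relations in surface braid groups \cite{Be04}. Shortening arcs is the method of \cite{Bu99,Ch22}. Completeness of relations was checked against a Hilbert series in \cite{CL22}, and by passing to leading terms in \cite{KLY}. Closed surfaces are treated by handle slides, as in \cite{Pr99,Ch24b,KLY}.

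Section 2 develops trace identities for arcs. Section 3 turns them into four families of relations and proves that these are defining. Section 4 proves minimality, and Section 5 contains the computations postponed from Section 2.

We write $\oq=q^{-1}$ and $\alpha=q+\oq$. Unless a closed surface is named, $\Sigma=\Sigma_{g,h}$ with $h\ge1$, and $\cS=\cS(\Sigma;R)$. Thus $n=2g+h-1$. Put $m=g+h-1$.

Draw $\Sigma$, immersed in $\mathbb{R}^2$, as a rectangle with $n$ bands attached like arches to its north side. That side is divided into $m$ intervals, the {\it sites} $1,\ldots,m$, from left to right. A site is either a {\it hole}, which carries the two feet of one band, or a {\it handle}, which carries the feet of two bands in alternating order. The {\it degree} of a multi-curve is the least number of times it runs through bands. Let $\cS_{\le d}$ be the span of the multi-curves of degree at most $d$.

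\section{Trace identities for arcs}\label{sec:arcs}

Choose two points $\mathsf{o}_1,\mathsf{o}_2$ near the south side, with $\mathsf{o}_2$ due south of $\mathsf{o}_1$. Let $\cA$ and $\cB$ be the skein algebras of framed tangles in $\Sigma\times[0,1]$ with ends $\{\mathsf{o}_1\}\times\{0,1\}$ and $\{\mathsf{o}_1,\mathsf{o}_2\}\times\{0,1\}$ respectively. In a product $uv$ the factor $u$ is on top. Ends of tangles, and all braids, are framed by the vector field pointing east. A loop at $\mathsf{o}_1$, traversed from top to bottom, is a braid, so we have a homomorphism $\pi_1(\Sigma)\to\cA^\times$.

Pushing a tangle northward and adding a vertical strand gives homomorphisms $\cS\to\cA\to\cB$, which we omit from the notation. Let
$$T\colon\cA\to\cS,\qquad T'\colon\cB\to\cA$$
be {\it minus} the operations of closing up the southernmost strand along the south side. They are bimodule maps over $\cS$ and $\cA$ respectively. Let $e\in\cB$ be {\it minus} the cup-cap tangle. It commutes with $\cS$, and for $u,v\in\cA$,
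\begin{align}
T(1)=\alpha,\qquad eue=T(u)e,\qquad T'(u)=\alpha u,\qquad T'(uev)=uv. \label{eq:TL}
\end{align}
Put $\sigma=\oq-e$, so that $\sigma^{-1}=q-e$ and $\sigma e=e\sigma=-qe$. Then $q^{\frac12}\sigma$ is a half twist of the two strands. We orient $\Sigma$ so that it is the counterclockwise one in the drawing.

For $u\in\cA$ put
$$\wt u=\sigma^{-1}u\sigma,\qquad u^\ast=qT(u)-q^2u,\qquad u^\circ=\oq T(u)-\oq^2u.$$
The maps $\ast$ and $\circ$ are mutually inverse $\cS$-bimodule maps, and $T(u^\ast)=T(u^\circ)=T(u)$. From (\ref{eq:TL}) we get
\begin{align}
\wt ue=u^\ast e,\qquad e\wt u=eu^\circ,\qquad T'(\wt u)=T(u). \label{eq:tilde}
\end{align}
Also, $ue=ve$ implies $u=v$, by applying $T'$.

The {\it loop of a band} enters by the left foot and leaves by the right foot. A hole has one {\it letter}, the loop of its band. A handle has three letters: the loops $a,b$ of its bands, where $a$ has the leftmost foot, and $c=q^{\frac32}ab$. The letter $c$ has degree $2$ and all others have degree $1$. Call the ordered pairs $(a,b)$, $(a,c)$, $(c,b)$ {\it linked}.

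Let $\cA_k\subset\cA$ be spanned by the tangles that use only the bands of site $k$. Write $u<v$ if, for some $k$, the element $u$ uses only sites $\le k$ and $v$ uses only sites $>k$.

\begin{lem}\label{lem:braid}
{\rm(i)} If $u<v$, then
$$\wt uv=v\wt u,\quad T(u)v=vT(u),\quad T(v)u=uT(v),\quad (uv)^\ast=v^\ast u^\ast.$$
{\rm(ii)} Every letter $y$ satisfies $y^\ast=y^{-1}$.

\noindent{\rm(iii)} Every linked pair $(y,z)$ satisfies $\sigma^{-1}y\sigma^{-1}z=qz\wt y$.
\end{lem}

\begin{proof}
The tangle $\wt u$ is $u$ carried by the strand at $\mathsf{o}_2$, which goes out and comes back on the left of $\mathsf{o}_1$. So in each of the first three equations of (i) the two factors can be given disjoint projections. The fourth follows from
$$(uv)^\ast e=\wt u\wt ve=\wt uv^\ast e=v^\ast\wt ue=v^\ast u^\ast e.$$

If $x$ is the loop of a band, then $x\wt x$ is the braid that translates both points along $x$. Hence $x\wt xe=e=ex\wt x$. This gives $xx^\ast=1$, and shows that $x\sigma^{-1}x$ commutes with $\sigma$.

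In the braid $\oq\sigma^{-1}a\sigma^{-1}$ the point $\mathsf{o}_2$ travels along $a$, going out on the left of $\mathsf{o}_1$ and coming back on its right. The loop $b$ meets this path once, just before returning to $\mathsf{o}_1$. Pushing $\mathsf{o}_1$ along $b$ therefore turns the path into that of $\wt a$. This is (iii) for $(a,b)$; compare \cite{Be04}. The other two cases follow:
\begin{align*}
\sigma^{-1}(a\sigma^{-1}a)b&=a(\sigma^{-1}a\sigma^{-1}b)=q\,ab\,\wt a,\\
\sigma^{-1}a(b\sigma^{-1}b)&=(\sigma^{-1}a\sigma^{-1}b)\wt b=q\,b\,\wt a\wt b.
\end{align*}
Finally, (iii) gives $\wt ab^{-1}=\oq b^{-1}\wt a\sigma^{-2}$. So $(ab)^\ast e=\wt ab^{-1}e=\oq^3b^{-1}a^{-1}e$, which says $c^\ast=c^{-1}$.
\end{proof}

Call a product $u=u_1\cdots u_m$ with $u_l\in\cA_l$ {\it split}, and write $u_{<l}$, $u_{\ge l}$ and so on for its partial products. A {\it word} is a split product $w$ in which each $w_l$ is a letter or $1$. Its {\it support} is $\{l\colon w_l\ne1\}$, and its degree is the sum of the degrees of its letters. There are $2^n$ words, and $w^\ast=w^{-1}$ for each of them by Lemma \ref{lem:braid}. Put $T_w=T(w)$. For $w\ne1$ this is a unit multiple of a simple closed curve. When $g=0$, the $T_w$ are the negatives of the curves $t_{i_1\cdots i_r}$ of \cite{Ch24a}.

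The next three lemmas are proved in Section \ref{sec:proofs}. The first is the multiplication table of a site.

\begin{lem}\label{lem:table}
For every letter $y$,
$$y^{-1}=qT_y-q^2y,\qquad y^2=\oq T_yy-\oq^2,\qquad yT_y=T_yy.$$
At a handle,
$$ab=\oq^{\frac32}c,\qquad ac=\oq T_ac-\oq^{\frac12}b,\qquad cb=\oq^2T_bc-\oq^{\frac52}a,$$
and for every linked pair $(y,z)$,
\begin{gather}
zT_y=\oq T_yz+(q^2-1)yz,\qquad yT_z=qT_zy-(q^3-q)yz, \label{eq:move}\\
zy=\oq^2T_yz+\oq T_zy-\oq yz+T(yz)-\oq^2T_zT_y. \label{eq:zy}
\end{gather}
\end{lem}

\begin{lem}\label{lem:telescope}
Let $y\in\cA_k$.

{\rm(i)} Let $p$ be split and $p'$ a word, both on the sites $<k$. Put $\eta_l=p_l{p'_l}^{-1}$ for $l\ne k$, and $\eta_k=y$. Then
\begin{align}
(py{p'}^{-1})^\circ&=\eta+\oq\sum_{l\le k}\Big(T(p_{<l}\eta_l)\,p'_{<l}\eta_{>l}-T(p_{<l})\,p'_{<l}\eta_{\ge l}\Big), \label{eq:L}\\
(y{p'}^{-1})^\circ&=\oq T(y)\,p'-\oq^2p'y. \label{eq:L0}
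\end{align}

{\rm(ii)} Let $r$ be a word and $r'$ split, both on the sites $>k$. Put $\zeta_l=r_l^{-1}r'_l$ for $l\ne k$, and $\zeta_k=y$. Then
\begin{align}
(r^{-1}yr')^\circ&=\zeta+\oq\sum_{l\ge k}\Big(\zeta_{<l}r_{>l}\,T(\zeta_lr'_{>l})-\zeta_{\le l}r_{>l}\,T(r'_{>l})\Big), \label{eq:N}\\
(r^{-1}y)^\circ&=\oq\,r\,T(y)-\oq^2yr. \label{eq:N0}
\end{align}
\end{lem}

\begin{lem}\label{lem:boundary}
Let $h=1$. Put $\partial_k=\oq^3ab^{-1}a^{-1}b$ at the $k$-th handle, and $\partial=\partial_1\cdots\partial_g$. Then
\begin{align}
\partial_k=\oq T_aa+qT_bb+\oq T_cc-\oq^{\frac12}T_aT_bc-1, \label{eq:partial}
\end{align}
and $-T(\partial)$ is the boundary curve of $\Sigma$.
\end{lem}

We also need Bullock's generation theorem with control of degrees.

\begin{lem}\label{lem:generate}
The words generate $\cA$ as a left $\cS$-module. The products $T_{w^1}\cdots T_{w^s}$, where $w^1,\ldots,w^s$ are words of total degree at most $d$, span $\cS_{\le d}$.
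\end{lem}

\begin{proof}
Let $y^{\pm1}$ be the loop of a band at site $k$. Write a word as $pzr$, with $p$, $z$, $r$ on the sites $<k$, $=k$, $>k$, and put $v=(z^\ast y)^\circ\in\cA_k$. We have $zr=\oq T(zr)-\oq^2r^\ast z^\ast$ and $r^\ast z^\ast y=(vr)^\ast$. Hence
$$pzr\cdot y=\oq T(zr)\,py-\oq T(vr)\,p+pvr.$$
Expand $y$ and $v$ by Lemma \ref{lem:table}. By induction, an element of length $d$ in the free group $\pi_1(\Sigma)$ is a linear combination of products $T_{w^1}\cdots T_{w^s}w$ of total degree at most $d$.

Given a tangle in $\cA$, slide its ends to the south side and resolve all crossings. Each resulting term is a multi-curve together with a disjoint simple arc. Lift the multi-curve to the top and let the arc descend; up to framing, the arc is then an element of $\pi_1(\Sigma)$. This proves the first claim.

Join a simple closed curve of degree $d$ to $\mathsf{o}_1$ by an arc in the rectangle that meets it only at the endpoint. This shows that the curve is a unit multiple of $T(\omega)$, with $\omega\in\pi_1(\Sigma)$ of length $d$. So $\cS_{\le d}$ lies in the stated span. The converse holds because resolving crossings creates no new passages through bands.
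\end{proof}

\section{The defining ideal of relations}

\subsection{Notations and techniques}

Let $\cT$ be the free $R$-algebra on the $2^n-1$ symbols $t_w$, one for each word $w\ne1$, and give $t_w$ the degree of $w$. For $w=1$, read $t_w$ as $\alpha$. Define $\theta\colon\cT\to\cS$ by $\theta(t_w)=T_w$. Call the generator $t_w$ {\it short} if $w$ is a single letter, and {\it long} otherwise.

An {\it expression} at site $l$ is a scalar multiple of a product of elements $y^{\pm1}$ and $T_y$, where the $y$'s are letters of that site. Its degree is the sum of their degrees. Multiplying it out from left to right by Lemma \ref{lem:table} gives $\sum_z\theta(f_{l,z})z$. Here $z$ runs over $1$ and the letters of the site, and $f_{l,z}$ is a polynomial in its short generators. For a split product $u$ of expressions, put
$$[u]=\sum_{w}f_{1,w_1}\cdots f_{m,w_m}\,t_w\in\cT .$$
Then $\theta([u])=T(u)$, and $[w]=t_w$ for a word $w$. Each monomial of $[u]$ has degree at most that of $u$. It has at most one long factor, whose support lies in $\{l\colon u_l\ne1\}$.

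Now fix a site $k$, words $p,p'$ on the sites $<k$, and words $r,r'$ on the sites $>k$. Let $y,y'$ be expressions at $k$. Lemma \ref{lem:telescope}, with every $T(\cdot)$ replaced by $[\cdot]$, gives explicit $f_i,f'_j\in\cT$ and split $u_i,v_j$ such that
$$(py{p'}^{-1})^\circ=\sum_i\theta(f_i)u_i,\qquad (r^{-1}y'r')^\circ=\sum_jv_j\theta(f'_j).$$
We use (\ref{eq:L0}) if $p=1$ and (\ref{eq:L}) otherwise, and we use (\ref{eq:N0}) if $r'=1$ and (\ref{eq:N}) otherwise. Define two elements of $\cT$:
\begin{align*}
P(y,y')&=[pyr]\,[p'y'r'],\\
Q(y,y')&=\sum_{i,j}f_i\big(q[u_i][v_j]-q^2[u_iv_j]\big)f'_j.
\end{align*}

\begin{lem}\label{lem:Phi}
For $Z\in\cB$ put $\Phi(Z)=TT'(p\wt{p'}\,Z\,r\wt{r'})$. Then
$$\Phi(y\wt{y'})=\theta(P(y,y')),\qquad \Phi(ye\wt{y'})=\theta(Q(y,y')).$$
\end{lem}

\begin{proof}
Put $U=py{p'}^{-1}$ and $V=r^{-1}y'r'$. By (\ref{eq:tilde}) we have $\wt{p'}e={p'}^{-1}e$ and $er=e\wt{r}^{\,-1}$. With Lemma \ref{lem:braid} (i) this gives
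$$p\wt{p'}\,y\wt{y'}\,r\wt{r'}=pyr\cdot\wt{p'y'r'},\qquad p\wt{p'}\,ye\wt{y'}\,r\wt{r'}=Ue\wt V=UeV^\circ.$$
Under $TT'$ the first goes to $T(pyr)T(p'y'r')$. The second goes to $T(UV^\circ)$, which equals $qT(U^\circ)T(V^\circ)-q^2T(U^\circ V^\circ)$ because $U=(U^\circ)^\ast$.
\end{proof}

Let $\fa\in\cT$ be a monomial. Its {\it column} at site $l$ is the sequence of letters that its long factors have at $l$, read from left to right. Let $\mu_l(\fa)$ be the length of this column. Let $\nu_l(\fa)$ be the number of long factors whose support $I$ satisfies $\min I\le l<\max I$. The {\it weight} of $\fa$ is $\sum_l(\mu_l(\fa)+\nu_l(\fa))$. A relation {\it has the form} $\fa\sim\fb$ if it expresses $\fa-\fb$ as a linear combination of monomials of smaller weight than $\fa$.

For sets $I,J$ of at least two sites each, define
$$I\preceq J\iff \min I\le\min J\ \text{ and }\ \max I\le\min(J\setminus\{\min J\}).$$
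This relation is transitive. Order the short generators by their sites, and by $t_a<t_b<t_c$ within a handle. Call a monomial {\it standard} if
\begin{enumerate}
\item its short factors come first, in weakly increasing order;
\item the supports of its long factors form a {\it chain} $I_1\preceq\cdots\preceq I_s$;
\item its column at each handle is of the form $c^\epsilon a^ib^j$, with $\epsilon\in\{0,1\}$ and $i,j\ge0$.
\end{enumerate}

We will attach exactly one relation to each non-standard product $t_wt_{w'}$ of two generators. No monomial in that relation will have larger degree than $t_wt_{w'}$, as is visible from the formulas. To {\it cut $t_wt_{w'}$ at $k$} means to form $P$ and $Q$ with
$$p=w_{<k},\qquad p'=w'_{<k},\qquad r=w_{>k},\qquad r'=w'_{>k}.$$

\begin{lem}\label{lem:bound}
Let $\fa=t_wt_{w'}$ be a product of long generators. Cut it at a site $k$ that satisfies $\min I\le k\le\max I$ for both supports $I$. Let $\fb$ be a monomial of $P(y,y')$ or $Q(y,y')$. Then $\nu_l(\fb)\le\nu_l(\fa)$ for all $l$, and $\mu_l(\fb)\le\mu_l(\fa)$ for $l\ne k$. Moreover $\mu_k(\fb)$ is at most the number of entries of $(y,y')$ different from $1$.
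\end{lem}

\begin{proof}
For $l<k$, the number $\nu_l(\fa)$ counts the nontrivial words among $p_{\le l},p'_{\le l}$. For $l\ge k$, it counts those among $r_{>l},r'_{>l}$. This settles $P$.

Consider a term of the $l_0$-th summand of (\ref{eq:L}). On the sites $l<l_0$, the bracket in $f_i$ agrees with $p$ and $u_i$ agrees with $p'$, so the bounds hold there. Let $l_0\le l<k$. Then $\eta_l$ occurs in only one bracket, and only the bracket containing $u_i$ can contribute to $\nu_l$. Moreover $\eta_l=1$ if $\mu_l(\fa)=0$, and $u_i$ is trivial on the sites $\le l$ if $\nu_l(\fa)=0$. So the bounds hold again. The same reasoning applies to the term $\eta$ and to (\ref{eq:L0}), and the sites to the right of $k$ are symmetric. Finally, each of $y,y'$ occurs in only one bracket of each term.
\end{proof}

\subsection{Commuting relations}

\begin{prop}\label{prop:commuting}
The following hold in $\cS$. If $w'<w$, and $t_w,t_{w'}$ are both short or both long, then
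\begin{align}
t_wt_{w'}=t_{w'}t_w. \label{eq:C1}
\end{align}
At each handle, for $(x,y,z)$ a cyclic permutation of $(a,b,c)$,
\begin{align}
q^{\frac12}t_yt_x-\oq^{\frac12}t_xt_y=(q-\oq)t_z. \label{eq:C2}
\end{align}
If $t_w$ is long and $y$ is a letter at site $k$, then
\begin{align}
t_wt_y=[w_{<k}\,(w_kT_y)\,w_{>k}]. \label{eq:C3}
\end{align}
\end{prop}

\begin{proof}
The curves in (\ref{eq:C1}) are disjoint. The relations (\ref{eq:C2}), due to \cite{BP00}, result from applying $T$ to the first equation of (\ref{eq:move}) for the three linked pairs. For (\ref{eq:C3}), use $T_wT_y=T(wT_y)$ and Lemma \ref{lem:braid} (i).
\end{proof}

Call these the {\it commuting relations}. The right side of (\ref{eq:C3}) is $t_yt_w$ unless $w_k,y$ are different letters of a handle; in that case it is read off from (\ref{eq:move}). Each of its monomials is a product of short generators at $k$, followed by a long generator with the same support as $w$ and the same letters away from $k$.

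The commuting relations account for all non-standard products with a short factor, and for the products of long generators with $w'<w$.

\subsection{Exchange relations}

\begin{prop}\label{prop:exchange}
For all $p,p',r,r'$ as above and all expressions $y,y'$ at $k$, the following relation ${\rm E}(y,y')$ holds in $\cS$:
\begin{align}
P(y,y')-qQ(y,y')=P(yy',1)-qQ(yy',1). \label{eq:E}
\end{align}
\end{prop}

\begin{proof}
Apply $q\Phi$ to $y\sigma\wt{y'}=yy'\sigma$.
\end{proof}

Let $t_w,t_{w'}$ be long, with supports $I,J$. Suppose that $I\not\preceq J$ and $\min I\le\max J$. Cut $t_wt_{w'}$ at
$$k=\begin{cases}\min I,&\text{if }\min J<\min I,\\ \min(J\setminus\{\min J\}),&\text{otherwise.}\end{cases}$$
In both cases $p'\ne1$ and $r\ne1$, and Lemma \ref{lem:bound} applies. The {\it exchange relation} attached to $t_wt_{w'}$ is ${\rm E}(w_k,w'_k)$ if $w'_k\ne1$, and ${\rm E}(1,w_k)$ if $w'_k=1$.

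\begin{lem}\label{lem:forms}
Each exchange relation has one of the following forms. The product to which it is attached stands on the left, $y,y'$ are letters at $k$, and every word displayed is nontrivial.
\begin{align*}
t_{pyr}t_{p'y'r'}&\sim-q\,t_{py}t_{p'r}t_{y'r'}, & t_{pr}t_{p'yr'}&\sim t_{pyr}t_{p'r'},\\
t_{pyr}t_{p'y'}&\sim t_{py}t_{p'y'r}, & t_{pr}t_{p'y}&\sim q^2t_{py}t_{p'r},\\
t_{yr}t_{p'y'r'}&\sim t_{p'yr}t_{y'r'}, & t_{yr}t_{p'r'}&\sim q^2t_{p'r}t_{yr'},\\
t_{yr}t_{p'y'}&\sim\oq^2t_{p'y}t_{y'r}.
\end{align*}
\end{lem}

\begin{proof}
Let $\fa=t_wt_{w'}$. By Lemma \ref{lem:bound}, we may discard a monomial as soon as one of its $\mu_k,\nu_{k-1},\nu_k$ is smaller than that of $\fa$. Consider $Q(y,y')$, where exactly $\mu_k(\fa)$ of $y,y'$ are letters and the other, if any, is $1$.

If $p\ne1$, then $\nu_{k-1}(\fa)=2$, so a surviving $f_i$ must involve site $k$. This forces $y\ne1$ and $(f_i,u_i)=(\oq t_{py},p')$. If $p=1$ and $y=1$, the two terms of (\ref{eq:L0}) add up to $(f_i,u_i)=(1,p')$. If $p=1$ and $y\ne1$, the first term lowers $\mu_k$, which leaves $(-\oq^2,p'y)$. Symmetrically, if $r'\ne1$ we need $y'\ne1$ and $(v_j,f'_j)=(r,\oq t_{y'r'})$. If $r'=1$, we are left with $(r,1)$ for $y'=1$, and with $(y'r,-\oq^2)$ for $y'\ne1$.

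If both $u_i$ and $v_j$ involve site $k$, then the term with $[u_iv_j]$ has smaller $\mu_k$. Otherwise the term with $[u_i][v_j]$ has smaller $\nu_{k-1}$ or $\nu_k$. So at most one monomial of $Q(y,y')$ survives, and we know its coefficient.

When $\mu_k(\fa)=2$, the whole right side of (\ref{eq:E}) has $\mu_k\le1$. Hence $P(y,y')\sim qQ(y,y')$, which is the left column of the list.

When $\mu_k(\fa)=1$, the relation is ${\rm E}(1,y)$, and $p,r'$ are not both trivial. If $p\ne1$, we discard $Q(1,y)$. If $p=1$, we discard $P(1,y)=t_rt_{p'yr'}$, which has $\nu_k=1<2$. Symmetrically, we discard $Q(y,1)$ if $r'\ne1$, and $P(y,1)$ if $r'=1$. The two remaining terms give the right column.
\end{proof}

\begin{rmk}\rm
Let $g=0$, name words by their supports, and for brevity set the short generators to zero. The relations attached to $t_{14}t_{23}$ and $t_{123}^2$ become
\begin{align*}
t_{14}t_{23}&=q^2t_{13}t_{24}-q^4t_{12}t_{34}+q^2\alpha t_{1234},\\
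t_{123}^2&=\alpha^2-qt_{12}t_{13}t_{23}-q^2t_{12}^2-q^2t_{23}^2-\oq^2t_{13}^2.
\end{align*}
Up to the signs of the generators, these are known relations \cite{BP00,Ch24c}.
\end{rmk}

\subsection{Handle relations and sliding relations}

\begin{prop}\label{prop:handle}
Let $k$ be a handle and $y\in\{a,b,c\}$. For all $p,p',r,r'$, the following hold in $\cS$:
\begin{align}
P(b,a)&=qP(a,b)+qQ(ba^{-1},1)-Q(1,a^{-1}b), \label{eq:H1}\\
\oq^{\frac12}P(y,c)&=P(yb,a)+\oq P(ya^{-1},b)-\oq P(ya^{-1}b,1)\nonumber\\
&\quad+Q(ya^{-1}b,1)-qQ(yba^{-1},1). \label{eq:H2}
\end{align}
\end{prop}

\begin{proof}
Let $z\in\{b,c\}$. Lemma \ref{lem:braid} (iii) says $qz\wt a\sigma=\sigma^{-1}a\wt z$. By (\ref{eq:tilde}), this is
$$z\wt a-qza^{-1}e=qa\wt z-e\wt{a^{-1}z}.$$
For $z=b$, applying $\Phi$ gives (\ref{eq:H1}). For $z=c$, multiply on the left by $\oq^{\frac32}ya^{-1}$ and apply $\Phi$ to get
$$P(yb,a)-qQ(yba^{-1},1)=\oq^{\frac12}P(y,c)-Q(ya^{-1},b).$$
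Eliminating $Q(ya^{-1},b)$ by ${\rm E}(ya^{-1},b)$ gives (\ref{eq:H2}).
\end{proof}

The non-standard products not yet treated are the products of two long generators with $I\preceq J$ whose column at some handle is $(b,a)$ or $(y,c)$. Cut such a product at the {\it leftmost} such handle. Its {\it handle relation} is (\ref{eq:H1}) or (\ref{eq:H2}) accordingly. By Lemma \ref{lem:bound}, these have the forms
\begin{align}
t_{pbr}t_{p'ar'}&\sim q\,t_{par}t_{p'br'}, \label{eq:H1'}\\
t_{pyr}t_{p'cr'}&\sim q^{\frac12}[p(yb)r]\,t_{p'ar'}+\oq^{\frac12}[p(ya^{-1})r]\,t_{p'br'}. \label{eq:H2'}
\end{align}

The last family serves to close up the surface.

\begin{prop}\label{prop:slide}
The map $\cS(\Sigma_{g,1};R)\to\cS(\Sigma_{g,0};R)$ is onto. Its kernel is generated by the $4^g$ elements $\delta_w=T(w^{-1}\partial)-T_w$, where $w$ runs over all words, including $1$. With $\zeta_l=w_l^{-1}\partial_l$, the equation $\delta_w=0$ reads
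\begin{align}
t_w=[\zeta]+\oq\sum_{l=1}^g\Big([\zeta_{<l}w_{>l}][\zeta_l\partial_{>l}]-[\zeta_{\le l}w_{>l}][\partial_{>l}]\Big). \label{eq:slide}
\end{align}
\end{prop}

\begin{proof}
The manifold $\Sigma_{g,0}\times[0,1]$ is obtained by attaching a $2$-handle. By \cite[Proposition 2.2]{Pr99}, the map is onto, and its kernel is spanned by the differences $L'-L$, where $L'$ results from sliding a strand of $L$ over the $2$-handle. Pull that strand along the sliding band to the south side. Then $L$ is the closure of a tangle $u\in\cA$, and $L'$ is obtained by making the closing arc travel once around the boundary. The boundary loop is the product of the loops $ab^{-1}a^{-1}b$. So $L'$ is $\kappa$ times the closure of $u\partial$, for a unit $\kappa$ independent of $u$. For $u=1$ the link $L'$ is the boundary curve, so $\kappa=1$ by Lemma \ref{lem:boundary}.

Thus the kernel is the image of the left $\cS$-linear map $u\mapsto T(u\partial)-T(u)$. Since $\ast$ is an automorphism of the $\cS$-module $\cA$, Lemma \ref{lem:generate} shows that the elements $w^{-1}=w^\ast$ generate $\cA$. Their images are the $\delta_w$. To obtain (\ref{eq:slide}), apply $T$ to (\ref{eq:N}) with $k=1$, $y=\zeta_1$, $r=w_{>1}$ and $r'=\partial_{>1}$.
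\end{proof}

Call (\ref{eq:slide}) the {\it sliding relations}.

\subsection{The presentation}

\begin{lem}\label{lem:count}
{\rm(i)} A chain is determined by its numbers $\mu_l,\nu_l$.

{\rm(ii)} There are at most as many standard monomials of degree $d$ as multi-curves of degree $d$.
\end{lem}

\begin{proof}
Call a triple of non-negative integers {\it triangular} if each entry is at most the sum of the other two. The triangular triples are exactly the sums
\begin{align}
\epsilon(1,1,1)+\lambda_1(1,1,0)+\lambda_2(1,0,1)+\lambda_3(0,1,1) \label{eq:triple}
\end{align}
with $\epsilon\in\{0,1\}$ and integers $\lambda_i\ge0$, and this decomposition is unique.

(i) Say that $l$ is interior to $I$ if $l\in I$ and $\min I<l<\max I$. In a chain, $l$ can be interior only to the first member whose maximum exceeds $l$. So $(\nu_{l-1},\mu_l,\nu_l)$ has the decomposition (\ref{eq:triple}) in which $\epsilon$, $\lambda_1$, $\lambda_3$ count the members having $l$ as interior element, maximum and minimum respectively. These numbers are therefore determined. Minima and maxima increase weakly along a chain, so they are determined for each member, and then so are the interior elements.

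(ii) Let $V_d$ be the irreducible ${\rm SL}(2,\mathbb{C})$-module of dimension $d+1$. Consider multi-curves that, in minimal position, run $d_i$ times through the $i$-th band. They correspond to the non-crossing matchings in the rectangle with $d_i$ points on each foot of the $i$-th band, and with no chord joining a foot to itself. By \cite{RTW32}, their number is the dimension of the space of invariants in $\bigotimes_i(V_{d_i}\otimes V_{d_i})$. So the multi-curves are counted, degree by degree, by the invariants in $W^{\otimes n}$, where $W$ is the graded module with
$$W_d=V_d\otimes V_d=V_0\oplus V_2\oplus\cdots\oplus V_{2d}.$$

Group the tensor factors by sites. At a hole with letter $x$, the copies of $V_{2\mu}$ in $W$ have degrees $\mu+i$ with $i\ge0$. They match the pairs formed by a power $t_x^i$ and the column $x^\mu$. At a handle, the copies of $V_{2\mu}$ in $W\otimes W$ are indexed by $i,i'\ge0$ and a triangular triple $(j,j',\mu)$, and have degree $i+i'+j+j'$. By (\ref{eq:triple}), they match the pairs formed by $t_a^it_b^{i'}t_c^{\lambda_1}$ and a column $c^\epsilon a^{\lambda_2}b^{\lambda_3}$ of length $\mu$. Both matchings preserve degree.

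By the Clebsch--Gordan rule, the invariants in $V_{2\mu_1}\otimes\cdots\otimes V_{2\mu_m}$ are counted by the sequences $\nu_0=0,\nu_1,\ldots,\nu_m=0$ with every $(\nu_{l-1},\mu_l,\nu_l)$ triangular. By (i), a standard monomial is determined by its short factors, its columns and such a sequence.
\end{proof}

\begin{thm}\label{thm:main}
Let $R$ be any commutative ring with a unit $q^{\frac12}$.

{\rm(a)} For $h\ge1$, the algebra $\cS(\Sigma_{g,h};R)$ is presented by the $2^n-1$ generators $t_w$ and the commuting, exchange and handle relations, one for each non-standard product of two generators. The standard monomials form an $R$-basis.

{\rm(b)} Adding the $4^g$ sliding relations to the presentation of $\cS(\Sigma_{g,1};R)$ gives a presentation of $\cS(\Sigma_{g,0};R)$.
\end{thm}

\begin{proof}
Part (b) follows from (a) and Proposition \ref{prop:slide}.

Let $\mathcal{J}$ be the ideal generated by the relations in (a). We have shown that $\mathcal{J}\subseteq\ker\theta$. Fix $d$. We claim that, modulo $\mathcal{J}$, every monomial of degree at most $d$ is a linear combination of standard monomials of degree at most $d$. We use induction on the weight. No step below raises degree or weight, so monomials of smaller weight will be dropped.

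{\it Step 1: moving short generators.} By (\ref{eq:C3}), short generators can be moved to the left of long ones. Moving a short generator of site $k$ keeps all supports, and changes only the letters at $k$ of the factors that it passes. So we may assume that the short factors come first.

{\it Step 2: forming a chain.} Take a product of long generators in which two adjacent supports satisfy $I\not\preceq J$. Apply (\ref{eq:C1}) or Lemma \ref{lem:forms} to these two factors. The result is a unit times a product of long generators with the same columns and the same $\nu_l$. Order supports as increasing sequences in a dictionary, with a proper initial segment coming earlier. In all eight cases the first new support comes strictly before $I$. So the sequence of supports decreases lexicographically. Only finitely many such sequences have a given weight, so the process ends with a chain. By Lemma \ref{lem:count} (i), the final monomial depends only on the columns and the $\nu_l$. Hence:
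\begin{quote}
$(\ast)$ Two products of long generators with the same columns and the same $\nu_l$ agree up to a unit, modulo $\mathcal{J}$ and smaller weight.
\end{quote}
In particular, we may permute the supports of the long factors at will, provided we redistribute the letters so as to keep the columns.

{\it Step 3: straightening columns.} We treat the handles from left to right. Let $k$ be a handle, and suppose that the columns at all earlier handles have the form $c^\epsilon a^ib^j$. By Step 2, make the supports a chain. By $(\ast)$, move those that contain $k$ to the front, keeping their order. Since $\preceq$ is transitive, they still form a chain. If two adjacent ones share an earlier handle, their letters there are consecutive in its column, so they are neither $(b,a)$ nor $(y,c)$. Thus, whenever two adjacent factors have letters $(b,a)$ or $(y,c)$ at $k$, their handle relation is the one cut at $k$, and we may use (\ref{eq:H1'}) or (\ref{eq:H2'}).

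Suppose that the last $c$ of the column at $k$ is in position $s\ge2$. Apply (\ref{eq:H2'}) in positions $s-1,s$. The terms of the brackets with no letter at $k$ have smaller weight. In the other terms, move the new short generators to the left by Step 1. The supports and the other columns are unchanged, and there is now no $c$ in positions $\ge s$. Repeat this until $c$ occurs at most in position $1$. Then sort the letters $a,b$ by (\ref{eq:H1'}).

{\it Step 4: finishing.} After the last handle, restore the chain by Step 2, which keeps the columns. Order the short factors by (\ref{eq:C1}) and (\ref{eq:C2}); the extra terms have fewer short factors, so this terminates. The claim is proved.

By the claim and Lemma \ref{lem:generate}, the images of the standard monomials of degree at most $d$ span the free module $\cS_{\le d}$. By Lemma \ref{lem:count} (ii), their number is at most its rank. As $R$ is commutative, they form a basis. So $\theta$ maps a spanning family of $\cT/\mathcal{J}$ to a basis of $\cS$, and $\mathcal{J}=\ker\theta$.
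\end{proof}

\begin{rmk}\rm
The proof shows that every relation of degree at most $d$ follows from the defining relations of degree at most $d$. Suppose now that $\alpha$ is invertible and $h\ge1$. According to \cite{Ch22,Ch24b}, there are generating curves of degree at most $3$ whose products of degree at most $d$ span $\cS_{\le d}$, and whose relations of degree at most $6$ are defining. Granting this, the generators and relations of degree at most $6$ in Theorem \ref{thm:main} (a) already present $\cS$, because Chen's curves generate the algebra so presented and satisfy his relations there. This gives explicit presentations of size $O(n^6)$ in every genus. We do not use this remark.
\end{rmk}

\section{Minimality}

\begin{thm}\label{thm:min}
The presentation in Theorem {\rm\ref{thm:main} (a)} has $\rho_n$ relations.

Suppose that $\alpha$ is not invertible in $R$. If $g>0$, suppose moreover that $2$ and $\alpha$ generate a proper ideal. (Both conditions hold for $R=\mathbb{Z}[q^{\pm\frac12}]$.) Then every presentation of the $R$-algebra $\cS(\Sigma_{g,h};R)$ has at least $2^n-1$ generators. It has at least $\rho_n$ relations if $h\ge1$, and at least $\rho_n+2^n$ relations if $h=0$ and $g\ge2$.
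\end{thm}

Over $\mathbb{Z}[q^{\pm\frac12}]$, the bound on generators is that of \cite{PS00}. We use the following standard fact.

\begin{lem}\label{lem:lower}
Let $B$ be an algebra over a field $\mathbb{F}$, and let $\fm$ be an ideal with $B/\fm=\mathbb{F}$ and $N=\dim\fm/\fm^2<\infty$. Then every presentation of $B$ has at least $N$ generators and at least $N^2-\dim\fm^2/\fm^3$ relations.
\end{lem}

\begin{proof}
Let $B=F/(r_i)$ with $F$ free. After adding constants, the generators lie in $\fm$ and span $\fm/\fm^2$. This gives the first bound.

Let $C$ be the free algebra on $N$ generators modulo the cube of its augmentation ideal $C_+$. There is a surjection $C\to B/\fm^3$ whose kernel $Z$ lies in $C_+^2$ and has dimension $N^2-\dim\fm^2/\fm^3$. Lift $F\to B/\fm^3$ to $\phi\colon F\to C$. Then $\phi$ is onto, since it is onto modulo $C_+^2$. Hence $Z$ is the image of $(r_i)+F_+^3$. As $\phi(F_+^3)=0$ and $C_+Z=ZC_+=0$, the elements $\phi(r_i)$ span $Z$.
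\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Presentations survive base change. So we may replace $R$ by a residue field $\mathbb{F}$ in which $q^2=-1$, and which has characteristic $2$ if $g>0$. In the latter case $q^{\frac12}=1$. Let $\cT_+$ be the ideal generated by the $t_w$, and put $\fm=\theta(\cT_+)$ and $N=2^n-1$.

Identify the words with the elements of $H_1(\Sigma;\mathbb{Z}/2)$, and let $\langle u\rangle$ be the word homologous to $u$. Modulo short generators, the table of Lemma \ref{lem:table} becomes the group law of this homology group. Since $\alpha=0$, we get $[u]\equiv t_{\langle u\rangle}\pmod{\cT_+^2}$ for each split product $u$ of letters and their inverses. Therefore
$$P(y,y')\equiv0,\qquad Q(y,y')\equiv t_{\langle pp'yy'rr'\rangle}\pmod{\cT_+^2}.$$
It follows that (\ref{eq:E}), (\ref{eq:H1}) and (\ref{eq:H2}) lie in $\cT_+^2$. So do the commuting relations, which are now plain commutators. By Theorem \ref{thm:main}, $\cS/\fm=\mathbb{F}$, and the generators form a basis of $\fm/\fm^2$.

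{\it Surfaces with boundary.} The standard monomials form a basis of $\cS$, so those with at least two factors span $\fm^2$. Let $s$ be the number of those with exactly two factors. They span $\fm^2/\fm^3$, so by Lemma \ref{lem:lower} every presentation has at least $N^2-s$ relations. Ours has exactly $N^2-s$. Hence it is minimal, and the standard monomials with two factors form a basis of $\fm^2/\fm^3$.

To compute $s$, take $\mathbb{F}=\mathbb{F}_2$. Crossing changes then do not affect a link, the product is disjoint union, and $\fm$ is the span of the non-empty links. So $s=\dim\fm^2/\fm^3$ depends only on the handlebody $\Sigma\times[0,1]$, that is, only on $n$. We may therefore assume $g=0$.

We count the pairs $I\preceq J$. Fix $i=\min I$ and the second element $k$ of $J$. There are $k-i$ choices for $\min J$, there are $2^{k-i}-1$ for the rest of $I$, and there are $2^{n-k}$ for the rest of $J$. Putting $j=k-i$ and using the symmetry $j\mapsto n-j$, the total is
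$$\sum_{j=0}^nj(2^j-1)(2^{n-j}-1)=\frac n2\big((n-3)2^n+n+3\big).$$
Add the $\binom{n+1}2+n(N-n)$ standard products with a short factor. This gives $s=2^n\binom n2+n$, so $N^2-s=\rho_n$.

{\it Closed surfaces.} Let $\Sigma=\Sigma_{g,1}$ with $g\ge1$. As $q^{\frac12}=1$, the algebra $\cS$ is commutative and acts centrally on $\cA$. By Lemma \ref{lem:generate}, $T(\fm^i\cA)\subseteq\fm^{i+1}$. In particular $u^\ast\equiv u\pmod{\fm\cA}$. By Lemmas \ref{lem:braid} and \ref{lem:table}, the words therefore multiply modulo $\fm\cA$ as in $H_1(\Sigma;\mathbb{Z}/2)$. By (\ref{eq:partial}) we have $\partial\equiv1+\sum_yT_yy\pmod{\fm^2\cA}$, where $y$ runs over all $3g$ letters. Hence $\delta_w\in\fm^2$, and
$$\delta_w\equiv\sum_yT_yT_{\langle wy\rangle}\pmod{\fm^3}.$$
Up to the order of its factors, each nonzero term is a standard monomial. That monomial determines $w$, as the sum of the homology classes of its factors. So the $\delta_w$ are linearly independent in $\fm^2/\fm^3$ as soon as each is nonzero there.

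Let $g\ge2$. For $w=1$, the monomial $T_a^2$ occurs exactly once. For $w\ne1$, choose a handle $k$ such that the support of $w$ is not $\{k\}$, and a letter $y\ne w_k$ at $k$. Then $t_{\langle wy\rangle}$ is long, so $T_yT_{\langle wy\rangle}$ occurs exactly once. By Proposition \ref{prop:slide}, passing to $\cS(\Sigma_{g,0};\mathbb{F})$ therefore keeps $\fm/\fm^2$ and lowers $\dim\fm^2/\fm^3$ by $2^n$. Lemma \ref{lem:lower} completes the proof.
\end{proof}

\begin{rmk}\rm
For the closed torus, the same argument with $w=1$ alone shows that four relations are needed, so the presentation in \cite{BP00} is minimal. The skein algebra of the sphere is $R$. Thus the least numbers of generators and relations over $\mathbb{Z}[q^{\pm\frac12}]$ are now known for every $\Sigma_{g,h}$. For $g=0$ and $n\ge4$ the hypothesis of Theorem \ref{thm:min} is necessary, since $n+\binom n2+\binom n3$ generators suffice when $\alpha$ is invertible \cite{PS00,Ch24a}.
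\end{rmk}

\section{Proofs for some identities in Section \ref{sec:arcs}}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:table}]
The first line follows from $y^\ast=y^{-1}$. It gives the formula for $ac=q^{\frac32}a^2b$.

By (\ref{eq:TL}), for every $u\in\cA$,
$$T'(\sigma^{-1}u\sigma^{-1})=T(u)+(q^3-q)u,\qquad T'(\sigma u\sigma^{-1})=T(u).$$
Write Lemma \ref{lem:braid} (iii) in the two forms
$$\sigma^{-1}y\sigma^{-1}z=qz\wt y,\qquad y\sigma^{-1}z\sigma^{-1}=q\sigma z\sigma^{-1}y.$$
Applying $T'$ gives the two equations (\ref{eq:move}). The second of them yields
\begin{align}
yz^{-1}=qyT_z-q^2yz=q^2T_zy-q^4yz. \label{eq:yz}
\end{align}
For $(y,z)=(c,b)$ the left side is $q^{\frac32}a$, and we get the formula for $cb$.

Next, multiply $\sigma^{-1}y\wt z=qz\wt y\sigma$ on the right by $e$. This gives $(q-e)yz^{-1}e=-q^2zy^{-1}e$, so
\begin{align}
zy^{-1}=\oq^2T(yz^{-1})-\oq yz^{-1}. \label{eq:zy-inverse}
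\end{align}
By (\ref{eq:yz}), this equals $T_zT_y-q^2T(yz)-qT_zy+q^3yz$. Substituting this and (\ref{eq:move}) into $zy=\oq zT_y-\oq^2zy^{-1}$ gives (\ref{eq:zy}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:telescope}]
Formulas (\ref{eq:L0}) and (\ref{eq:N0}) restate $(p'y^\circ)^\ast=y{p'}^{-1}$ and $(y^\circ r)^\ast=r^{-1}y$. For the other two, we claim that
\begin{align*}
(py{p'}^{-1})^\circ&=\oq\big(T(py)p'-T(p)p'y\big)+(p{p'}^{-1})^\circ y,\\
(r^{-1}yr')^\circ&=\oq\big(rT(yr')-yrT(r')\big)+y(r^{-1}r')^\circ.
\end{align*}
Apply $\ast$ to the right sides. By Lemma \ref{lem:braid} (i) and the identity $\oq T(u)-u=\oq^2u^\ast$, we obtain
\begin{align*}
\big(\oq T(py)-y^\ast(\oq T(p)-p)\big){p'}^{-1}&=\big(\oq T(py)-\oq^2(py)^\ast\big){p'}^{-1}=py{p'}^{-1},\\
r^{-1}\big(\oq T(yr')-(\oq T(r')-r')y^\ast\big)&=r^{-1}\big(\oq T(yr')-\oq^2(yr')^\ast\big)=r^{-1}yr'.
\end{align*}
This proves the claim. Now $p{p'}^{-1}$ equals $1$ if $k=1$, and equals $p_{<k-1}\eta_{k-1}(p'_{<k-1})^{-1}$ otherwise. So (\ref{eq:L}) follows by induction on $k$. Likewise (\ref{eq:N}) follows by descending induction on $k$.
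\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:boundary}]
We may take $R=\mathbb{Z}[q^{\pm\frac12}]$. By (\ref{eq:yz}),
$$ab^{-1}=q^2T_ba-q^{\frac52}c,\qquad ac^{-1}=q^2T_ca-q^3T_ac+q^{\frac72}b.$$
For all $u,v$ we have $T(uv^\ast)=qT(u)T(v)-q^2T(uv)=T(u^\ast v)$. In particular $T(ac^{-1})=T(a^{-1}c)=q^{\frac32}T_b$. So (\ref{eq:zy-inverse}) and Lemma \ref{lem:table} give
\begin{align*}
ca^{-1}&=\oq^{\frac12}T_b-qT_ca+q^2T_ac-q^{\frac52}b,\\
ca^{-1}b&=(\oq^{\frac12}-q^{\frac32})T_bb-\oq^{\frac12}(T_aa+T_cc)+T_aT_bc+q^{\frac12}.
\end{align*}
Substituting into $ab^{-1}a^{-1}b=q^2T_bb-q^{\frac52}ca^{-1}b$ proves (\ref{eq:partial}).

For the last claim only a unit has to be determined. Consider first a planar surface with letters $x_1,\ldots,x_g$. The closure of $x_1\cdots x_g$ is the outer boundary curve with its standard framing, since both become $0$-framed trivial knots when the holes are filled in. For the same reason, at a handle $-T_a$ and $-T_b$ are simple closed curves with standard framing, and they meet once. Write $T_aT_b=\oq^{\frac12}\gamma+q^{\frac12}\gamma'$ with simple closed curves $\gamma,\gamma'$. Then $T_c=\gamma$ by (\ref{eq:C2}).

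Let $\beta$ be the curve that cuts off the handle. Resolving the two crossings of $\gamma'\gamma$ shows that $\beta$ occurs in it with coefficient $1$; see \cite{BP00}. By (\ref{eq:partial}), $\beta$ occurs in $T(\partial_k)$ with coefficient $-1$. Since $T(\partial_k)$ is a unit multiple of $\beta$, it equals $-\beta$.

Finally, embed $\Sigma_{0,g+1}$ in $\Sigma_{g,1}$ as the complement of the $g$ one-holed tori. The image of $x_k$ is a unit multiple of $\partial_k$, and comparing their images under $T$ shows that the unit is $1$. Hence $-T(\partial)$ is the image of the closure of $x_1\cdots x_g$, which is the boundary curve.
\end{proof}

\end{document}
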